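\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newcommand{\bpf}{\noindent{\sc Proof.~}}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\bigskip\begin{center}{\Large\bf #1}\end{center}}
\newcommand{\step}[1]{\medskip STEP #1.}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\GM}{\operatorname{GM}}

\title{On the Likelihood and Shape of Chains in Weak Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that $r$ independent uniform permutations of $[n]$ form a chain in the weak Bruhat order with probability $(\gamma_r+o(1))^n(n!)^{-(r-1)/2}$, and that $r\gamma_r^{2/r}$ has a finite positive limit. Our main result describes a typical chain. As $n$, and then $r$, tend to infinity, the position of a random element follows the curve $\Phi(Z_1\cos\pi t+Z_2\sin\pi t)$, where $Z_1,Z_2$ are independent standard normals and $\Phi$ is their distribution function. This differs from the Archimedean law that governs maximal chains, so the limits in $n$ and $r$ do not commute.
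\end{abstract}

\head{Introduction}

Let $\omega,\omega'$ be permutations of $[n]=\{1,\dots,n\}$. We write $\omega\preceq\omega'$ in the \emph{weak Bruhat order} if $\omega$ can be reached from $\omega'$ by repeatedly exchanging adjacent entries that stand in decreasing order. This happens exactly when each pair of values that is out of order in $\omega$ is also out of order in $\omega'$ (see Hammett and Pittel \cite{HP}). A \emph{chain of length $r$} is a sequence $\omega_1\preceq\dots\preceq\omega_r$, with repetitions allowed. Let $\omega_0$ be the identity, and regard $a\in[n]$ as a particle with position $\omega_k^{-1}(a)$ at time $k$. Then a sequence is a chain if and only if no two particles pass each other more than once, as in
\[
1234\preceq 2134\preceq 2413\preceq 4231.
\]
Chains of length $r$ correspond to the length-additive factorizations of $n\cdots21$ into $r+1$ factors. In voting theory they appear as single-crossing preference profiles \cite{ELP}. Let $P_{n,r}$ be the probability that $r$ independent uniform permutations, in the order drawn, form a chain.

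The shortest and the longest chains have been studied in depth. Hammett and Pittel \cite{HP} placed $P_{n,2}$ between $e^{-(1+o(1))n\log n}$ and $O(0.362^n)$. In fact $\log P_{n,2}\sim-\frac12n\log n$; see Boretsky et al.\ \cite{B}, and the earlier pattern-avoidance bounds of Cibulka and Kyn\v cl \cite{CK} and of Gunby and P\'alv\"olgyi \cite{GP}. Recently Elvey Price and Park \cite{EP}, in a study of random antichains in a cube, proved that $(\sqrt{n!}\,P_{n,2})^{1/n}$ converges, and found the limit shape of a comparable pair. At the other extreme, the maximal chains are the sorting networks. Dauvergne \cite{D} proved the conjectures of Angel, Holroyd, Romik and Vir\'ag \cite{AHRV} that the particles of a random sorting network follow sine curves, whose coefficients have the \emph{Archimedean} law, the planar projection of the uniform law on a sphere. We know of no such results for the lengths in between.

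\begin{Thm}\label{T1}
For each $r\ge2$ there is $\gamma_r\in(0,\infty)$ such that, as $n\to\infty$,
\[
P_{n,r}=(\gamma_r+o(1))^n\,(n!)^{-(r-1)/2}.
\]
\end{Thm}

\noindent So there are $(\gamma_r+o(1))^n(n!)^{(r+1)/2}$ chains. The constant $\gamma_r$ is given by a variational problem for two-dimensional surfaces in $\R^{r+1}$. Its integrand is not explicit, but we are able to solve the problem asymptotically.

\begin{Thm}\label{T2}
There is $\kappa\in(0,\infty)$ such that $\gamma_r=\big((2\kappa+o(1))/r\big)^{r/2}$ as $r\to\infty$.
\end{Thm}

Our main result is the shape of the solution. Let $\mathbf Z=(Z_1,Z_2)$ be a standard normal vector, let $\Phi$ be the standard normal distribution function, and put
\[
\be_k=\Big(\cos\frac{\pi k}{r+1},\ \sin\frac{\pi k}{r+1}\Big).
\]

\begin{Thm}\label{T3}
For each $\eps>0$ there is $r_0$ with the following property. Fix $r\ge r_0$, and choose a chain of length $r$ uniformly at random. With probability $1-e^{-\Omega(n)}$ there are $z_1,\dots,z_n\in\R^2$ such that
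\begin{enumerate}
\item[(i)] the proportion of the $z_a$ in any half-plane is within $\eps$ of the probability that $\mathbf Z$ lies in it;
\item[(ii)] all but $\eps n$ of the particles $a$ satisfy
\[
\max_{0\le k\le r}\Big|\frac{\omega_k^{-1}(a)}n-\Phi(z_a\cdot\be_k)\Big|\le\eps.
\]
\end{enumerate}
\end{Thm}

\noindent Thus, if $r=r(n)\to\infty$ slowly enough, the scaled trajectory of a random particle converges in distribution, in the uniform norm, to $\Phi(Z_1\cos\pi t+Z_2\sin\pi t)$. The diagram of $\omega_{\lfloor tr\rfloor}$ converges to the Gaussian copula with correlation $\cos\pi t$. In particular the middle permutation fills the square uniformly, while that of a sorting network fills only a disc. For fixed $n$ and $r\to\infty$ a uniform chain runs through a uniform maximal chain, so the order of the two limits matters.

For $r=2$ the Gaussian law of Theorem \ref{T3} is exactly the one found in \cite{EP}. From that paper we borrow the use of the coordinates $\Phi^{-1}$, and the way a limit shape is deduced from weighted volumes. The new difficulty is this. For $r=2$, scalings of the coordinates carry any generic tangent plane of our surfaces to any other, so the integrand is known up to a constant. For larger $r$ it is an unknown function of $r-2$ cross-ratios. We control it by cutting a long chain into short regular patterns, and showing that copies of any such pattern can be joined into a new chain with almost no loss of volume. Ptolemy's identity then converts the resulting bound into one that can be integrated over an arbitrary surface.

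We mention finally that for pairs in the \emph{strong} Bruhat order, the other subject of \cite{HP}, Christo and Michelen \cite{CM} have shown that the probability of comparability is $\exp(-\Theta(\log^2n))$.

\head{Admissible sets, preliminaries.}

Put $m=r+1$, and index the coordinates of $\R^m$ by the \emph{times} $0,\dots,m-1$. We write $\|\cdot\|$ for the maximum norm, $E^\eta$ for the $\eta$-neighborhood of $E$ in that norm, $|\cdot|$ for the Euclidean norm, and $\GM$ for a geometric mean. Null sets of configurations, such as those with ties, are ignored.

Let $\cC$ be the closed cone of vectors whose nonzero coordinates change sign at most once. Call $E\subset\R^m$ \emph{admissible} if $E-E\subset\cC$. This property is preserved when an increasing function is applied to a coordinate. Ranking points at each time, we see that $P_n:=P_{n,r}$ is the probability that $n$ independent uniform points of $[0,1]^m$ form an admissible set. Conditioned on this event, the ranks give a uniform chain.

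Let $\Pi x=\frac2m\sum_kx_k\be_k$, so that $|\Pi x|\le2\|x\|$. For $x\in\cC$ there is a unit vector $\be$ with $x_k(\be\cdot\be_k)\ge|x_k|\sin\frac{\pi}{2m}$ for all $k$, and hence $\|x\|\le m^2|\Pi x|$. So every admissible $E$ has a \emph{parametrization}: a map $f:\R^2\to\R^m$ with $m^2$-Lipschitz coordinates such that $f(\Pi x)=x$ on $E$.

We need two classical facts on total positivity (Gantmacher and Krein \cite[Ch.~V]{GK}). First, a square matrix with all minors positive, such as $(t^{(j-k)^2})_{j,k}$ with $0<t<1$, maps $\cC\setminus\{0\}$ into the interior of $\cC$. Call a set \emph{$c$-admissible} if each difference $x$ of two of its points is within $c\|x\|$ of $\cC$. By compactness, there are matrices $\mathsf T$ of determinant $1$, arbitrarily near the identity, that map $c$-admissible sets to admissible sets for some $c=c(\mathsf T)>0$. Second, an $m\times2$ matrix $V$ of rank $2$, with rows $v_k$, maps $\R^2$ into $\cC$ if and only if its minors $p_{jk}=\det(v_j,v_k)$, $j<k$, are all nonnegative or all nonpositive. In the first case we call $V$ \emph{positive}. If also no row vanishes, the rows have arguments $\alpha_0\le\dots\le\alpha_{m-1}\le\alpha_0+\pi$, and we put $\alpha_{k+m}=\alpha_k+\pi$.

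\begin{Lem}\label{cover}
Let $0<B\le\ell$, and fix a cube of side $\ell$. There is a list of at most $\exp(m^{12}\ell^2/B^2)$ sets, each a union of at most $m^{12}\ell^2/B^2$ cubes of side $B$, such that every admissible subset of the cube lies in a set on the list.
\end{Lem}

\bpf Truncate $f$ so that its values lie in the cube. The projection of the cube is covered by a square grid of at most $(17m^2\ell/B)^2$ squares of side $B/(8m^2)$. Round the values of $f$ at their centers to the lattice $(B/8)\mathbb Z^m$. The cubes of side $B$ centered at the rounded values cover the admissible set. There are at most $(10\ell/B)^m$ choices for the first rounded value, and at most $5^m$ for any other, given a neighboring one. \epf

The \emph{volume} of a family of finite subsets of $\R^m$ is the sum over $N$ of $1/N!$ times the Lebesgue measure of the corresponding $N$-tuples. Let $\cZ(A)$ be the volume of the family of admissible subsets of $A$. More generally, for bounded upper semicontinuous $\psi:\R^m\to\R$, put
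\[
\cZ_\psi(A,R)=\sum_{N\ge0}\frac{R^{mN}}{N!}\int\exp\Big(\frac m2\sum_{a=1}^N\psi(x^a)\Big)dx,\qquad
U_\psi(E)=\inf_{\eta>0}\limsup_{R\to\infty}\frac{\log\cZ_\psi(E^\eta,R)}{R^2},
\]
where the integral is over the admissible $N$-tuples in $A$. Thus $\cZ_0(A,R)=\cZ(RA)$. The set function $U_\psi$ is monotone and subadditive, and adding a constant $t$ to $\psi$ multiplies it by $e^t$. Also $U_0$ is translation invariant and homogeneous of degree $2$. Lemma \ref{cover} with $B=1$ gives, for fixed $m$ and $\psi$,
\begin{equation}\label{diam}
U_\psi(E)=O\big((\operatorname{diam}E)^2\big).
\end{equation}

Let $Q=[-\frac12,\frac12]^2$, and define the \emph{entropy} of an $m\times2$ matrix by $\sigma(V)=U_0(VQ)$. This function is upper semicontinuous. A planar convex body can be covered by finitely many disjoint homothets of any other, lying inside it, together with finitely many squares of small total area. So \eqref{diam} implies $U_0(V\Omega)=\sigma(V)\operatorname{area}(\Omega)$ for every convex body $\Omega$. Further, $\cZ(DA)=\cZ((\det D)^{1/m}A)$ for positive diagonal $D$. Hence
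\begin{equation}\label{cov}
\sigma(DVG)=(\det D)^{2/m}\,|\det G|\,\sigma(V),\qquad G\in GL_2(\R).
\end{equation}
In particular $\sigma(V)=0$ if $V$ has a zero row. For a compact admissible $E$, with parametrization $f$, define
\[
I_\psi(E)=\int_{\Pi E}e^{\psi(f(z))}\sigma(f'(z))\,dz,\qquad \Gamma_m=\sup_{E\subset[0,1]^m}I_0(E)<\infty.
\]
By \eqref{cov}, any bi-Lipschitz change of parameter leaves the integral unchanged. At a density point of $\Pi E$ where $f$ is differentiable, $V=f'(z)$ maps $\R^2$ into $\cC$ and $\Pi V$ is the identity, so $V$ is positive. We will prove Theorem \ref{T1} with
\[
\gamma_r=(2\Gamma_m/m)^{m/2}.
\]

\noindent{\sc Note.~} Choosing one point in each of the cubes $(i+kj)_{0\le k<m}+[0,1)^m$, $(i,j)\in\mathbb Z^2$, always gives an admissible set. Using $n$ of these cubes, or dilating all of them by the factor $e$, we get
\begin{equation}\label{lattice}
P_n\ge n!\,(2m\sqrt n)^{-mn},\qquad\text{and}\qquad\sigma(V)\ge m/e^2\ \text{ for }v_k=(1,k).
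\end{equation}

\head{Proof of Theorem \ref{T1}, upper bound.}

We show that
\begin{equation}\label{upper}
\limsup_{R\to\infty}R^{-2}\log\cZ_\psi([0,1]^m,R)\le\sup_{E\subset[0,1]^m}I_\psi(E).
\end{equation}
Fix $E$ and $\eps>0$. If $f$ is differentiable at $z$, the definition of $\sigma$ gives
\[
U_\psi\big(f(z+hQ)\big)\le h^2\big(e^{\psi(f(z))}\sigma(f'(z))+\eps\big)
\]
for all small $h$. By the theorems of Rademacher and Lebesgue, for almost every $z\in\Pi E$ and all small $h$, the right side exceeds the contribution of $z+hQ$ to $I_\psi(E)$ by at most $2\eps h^2$. By Vitali's theorem, the interiors of finitely many disjoint such squares cover $\Pi E$, apart from a compact set of area less than $\eps$. Cover that set by squares of total area less than $2\eps$, and apply \eqref{diam} to their images. Letting $\eps\to0$, we get $U_\psi(E)\le I_\psi(E)$.

So each $E$ has a neighborhood $E^\eta$ with $\log\cZ_\psi(E^\eta,R)\le(I_\psi(E)+\eps)R^2$ for large $R$. The nonempty compact admissible subsets of the cube form a compact space in the Hausdorff metric. Hence there are finitely many of these neighborhoods such that each admissible set lies in one of them, and \eqref{upper} follows.

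Put $a_n=P_n(n!)^{(m-2)/2}$. Then
\begin{equation}\label{series}
\cZ([0,R]^m)=\sum_na_n\big(R^{2n}/n!\big)^{m/2}.
\end{equation}
Bounding one term by the sum, with $R^2=mn/(2\Gamma_m)$, we obtain $\limsup a_n^{1/n}\le\gamma_r$. (Corollary \ref{cor}(a) below shows that $\Gamma_m>0$.) \epf

\head{Proof of Theorem \ref{T1}, lower bound.}

Fix a compact admissible $E\subset[0,1]^m$ and $\eps>0$. Take $\mathsf T$ within $\eps$ of the identity, let $c=c(\mathsf T)$, and let $\eta$ be much smaller than $\eps c$. Using density points and Vitali's theorem, choose finitely many disjoint squares $z_i+h_iQ$, with $z_i\in\Pi E$ and $V_i=f'(z_i)$, such that $\sum h_i^2\sigma(V_i)\ge I_0(E)-\eps$ and the affine map $f_i(z)=f(z_i)+V_i(z-z_i)$ sends the $i$-th square into $E^{\eta h_i}$. Note that $\Pi f_i(z)=z$. Choose $R_i$ with
\[
\log\cZ\big(R_i(V_iQ)^\eta\big)\ge R_i^2(\sigma(V_i)-\eps).
\]
For large $R$, place in $R(z_i+(1-\eps)h_iQ)$ a grid of squares of side $R_i$, separated by gaps $\eps R_i$. To a square with center $Rz$ attach the \emph{cell} $Rf_i(z)+R_i(V_iQ)^\eta$.

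A difference of points in two cells with the same index $i$ is within $2\eta R_i$ of a vector of $\cC$ of norm at least $\eps R_i/2$. For indices $i\ne j$, it is within $\eta(h_i+h_j)R+O(1)$ of $\cC$, and has norm at least $\eps(h_i+h_j)R/4-O(1)$. So the cells are disjoint, and a union of admissible subsets of the cells is $c$-admissible. The map $\mathsf T$ preserves volume, and sends these unions to admissible subsets of a cube of side $(1+O(\eps))R$. Multiplying the volumes over the cells, letting $\eps\to0$, and recalling \eqref{upper}, we get
\[
\log\cZ([0,R]^m)=(\Gamma_m+o(1))R^2.
\]

Put $t=2\Gamma_mR^2/m$. The terms of \eqref{series} are $a_n\gamma_r^{-n}(t^n/n!)^{m/2}$, and their sum is $e^{(m/2+o(1))t}$. In view of the upper bound on $a_n$, some $n'=(1+o(1))t$ has $a_{n'}\ge(\gamma_r-o(1))^{n'}$. Given $n$, apply this with $t=(1-\eps)n$. Placing two chains side by side shows that
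\[
a_n\ge\binom n{n'}^{-m/2}a_{n'}\,a_{n-n'},
\]
and $a_{n-n'}\ge e^{-O(\eps n)}$ by \eqref{lattice}. Letting $\eps\to0$ gives $\liminf a_n^{1/n}\ge\gamma_r$. \epf

We record some consequences of the definition of $\Gamma_m$. Put
\[
\rho(V)=\inf_{G\in SL_2(\R)}\GM_k|v_kG|^2.
\]
This function transforms in the same way as $\sigma$ does in \eqref{cov}.

\begin{Cor}\label{cor}
\begin{enumerate}
\item[(a)] For positive $V$ we have $\sigma(V)\le2\Gamma_m\sqrt{\det(V^{\top}V/m)}\le\Gamma_m\sum_k|v_k|^2/m$. In particular $\Gamma_m\ge\sqrt3/e^2$.
\item[(b)] Given $m$, $\eps>0$ and $\mu_0,\dots,\mu_{m-1}>0$, there is $c>0$ with the following property. If $V$ is positive and $|v_k|^2\le\mu_k$ for all $k$, then the $c$-admissible sets within a fixed distance of $RVQ$ have volume at most $\exp((1+\eps)\Gamma_mR^2\GM_k\mu_k)$ for large $R$.
\item[(c)] $\int_{\Pi E}\rho(f'(z))\,dz\le\pi$ for each compact admissible $E\subset[0,1]^m$.
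\end{enumerate}
\end{Cor}

\bpf (a) Apply $\Phi$ to each coordinate of $V(RQ)$. By \eqref{cov}, the value of $I_0$ on the resulting set tends to $\sigma(V)(2\pi)^{-1}\int e^{-|Vz|^2/m}dz$ as $R\to\infty$. This gives the first inequality, and the second holds as $2\sqrt{\det}\le\operatorname{trace}$. The last claim follows from \eqref{lattice}.

(b) Apply the diagonal matrix of determinant $1$ that makes the $\mu_k$ equal, then a matrix $\mathsf T$ near the identity, and use (a).

(c) The polygon $\sum_k[-v_k,v_k]$ has area $4\sum_{j<k}p_{jk}$ and perimeter $4\sum_k|v_k|$. By John's theorem, one of its images under $SL_2(\R)$ lies between concentric discs with radii in ratio $\sqrt2$. For that image the squared perimeter is at most $8\pi$ times the area, so $\rho\le2\pi m^{-2}\sum_{j<k}p_{jk}$. It remains to see that $\int_{\Pi E}p_{jk}\le1$. This holds because $(f_j,f_k)$ is injective on the density points with $p_{jk}\ne0$. Indeed, if it agreed at two of them, then $f$ would differ there in a third coordinate. Moving one point slightly within $\Pi E$, we could make the three differences alternate in sign. \epf

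\head{Colored arrays, preliminaries.}

Define $\kappa=\liminf_m\Gamma_m$, so that $\kappa>0$. Theorem \ref{T2} says that $\kappa$ is finite and $\Gamma_m\to\kappa$. We begin by replacing admissible sets with objects whose constraints involve consecutive times only.

An \emph{array} over an interval $W$ of times is a finite set of particles $X(a)\in\R^W$, with integer \emph{colors} $c(a)$, such that
\[
c(a)\le c(b),\quad X_k(a)<X_k(b)\quad\Longrightarrow\quad X_{k+1}(a)<X_{k+1}(b).
\]
So a particle can overtake only particles of lower color. The volume of a family of arrays is its Lebesgue measure, with the particles of each color listed in increasing order, summed over the sizes of the color classes.

Let $0<\eps<\frac12$, $C>0$, $K=\lceil CR/m\rceil$ and $g_k>0$. The function
\[
h(x)=\sqrt{(R^2-x^2)_++\eps^2R^2}+\eps R
\]
is at most $2R$ and is $\eps^{-1}$-Lipschitz. Let $Y_W(N)$ be the volume of the $N$-particle arrays with colors in $\{0,\dots,K-1\}$ and coordinates in $[-2R,2R]$, all of whose particles satisfy
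\begin{equation}\label{speed}
|X_{k+1}-X_k|\le g_kh(X_k)\qquad\text{whenever }g_k\le\eps.
\end{equation}
Dropping all constraints between different times gives
\begin{equation}\label{poisson}
Y_W(N)\le\big((4KR)^N/N!\big)^{|W|}.
\end{equation}
Divide the $m$ times into intervals of length between $\sqrt m$ and $2\sqrt m$, called \emph{windows}. Let $W^-$ be the window $W$ without its first time.

\begin{Lem}\label{color}
For each $\eps$ there is $C$ such that the following holds for all large $m$. If $V$ is positive with unit rows, and $g_k=\alpha_{k+1}-\alpha_k+m^{-2}$, then
\[
\pi\sigma(V)\le\eps+\limsup_{R\to\infty}R^{-2}\log Y^*,\qquad Y^*:=\max_Ne^{\eps mN}\prod_WY_{W^-}(N).
\]
\end{Lem}

\bpf Let $A=R(V\Omega)^\eta$, where $\Omega$ is the unit disc and $\eta$ is small in terms of $\eps$ and $m$. We must bound $\cZ(A)$. Resolving $v_{k+1}$ along $v_k$ and its perpendicular shows that the points of $A$ satisfy \eqref{speed}. Let $\theta$ be small in terms of $\eps$, and put $\delta=\theta/1000$, $C=5/\delta$, $s=\lceil\theta m\rceil$ and $B=m^7$.

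\step{1} For each window $W$ define
\[
c_W(x)=\Big\lfloor\frac1{\delta m^2}\Big(\sum_{k>\max W}x_k-\sum_{k<\min W}x_k\Big)\Big\rfloor,\qquad S_W(x)=\Big\lfloor\sum_{k\in W}x_k\Big\rfloor.
\]
On $A$, the color $c_W$ takes at most $K$ consecutive values. Suppose that $x-y\in\cC$ and that $x$ overtakes $y$ within $W$. Then the expression in parentheses, evaluated at $x-y$, equals $\sum_{k\notin W}|x_k-y_k|$. So $c_W(x)\ge c_W(y)$, and if the colors are equal then
\[
\sum_{W'\ne W}|S_{W'}(x)-S_{W'}(y)|\le2\delta m^2.
\]
Call $x,y$ \emph{close} if this inequality holds for some $W$. A vector of $\cC$ takes both signs in at most one window. So for close points of an admissible set, $\sum_k|x_k-y_k|\le3\delta m^2$ after two windows are omitted from the sum.

Fix a set on the list of Lemma \ref{cover}, with $\ell=4R$. The \emph{type} of a point consists of a $B$-cube of this set containing it, and all its numbers $c_W,S_W$. There are at most $R^2m^{18\sqrt m}$ types. We will show that the admissible $N$-tuples in $A$ with a prescribed sequence of types have measure at most $e^{-\eps mN/2}Y^*$. This suffices, since it gives
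\[
\cZ(A)\le\exp\big(16R^2/m^2+R^2m^{18\sqrt m}e^{-\eps m/2}\big)\,Y^*.
\]

\step{2} Closeness is determined by the types. Remove disjoint \emph{stars}, each consisting of a center and $s$ points close to it, until none remains. We claim that the configurations of one star have measure at most $e^{-(s+1)m}$.

The center $x$ has measure at most $B^m$. Given $x$, let
\[
\phi_k(t)=e^{-|t-x_k|/(3\delta m)}+\frac1{sB}\sum_b\mathbf 1(t\in I_{b,k}),
\]
where $b$ runs over the other points of the star and $I_{b,k}$ is the $k$-th side of the cube of $b$. Then $\int\phi_k\le7\delta m$, and each of these points $y$ has $\prod_k\phi_k(y_k)\ge e^{-m}(sB)^{-4\sqrt m}$. If $s$ points have independent coordinates, with densities proportional to the $\phi_k$, they form an admissible set with probability $P_s$. The $m-1$ steps of a chain in $S_s$ have at most $s^2/2\le sm$ inversions in all. Counting their inversion tables, we find
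\[
P_s\le\binom{2sm}{sm}(s!)^{1-m}\le s^s(4e/s)^{sm}.
\]
So the star has measure at most $(28e^2\delta/\theta+o(1))^{sm}$ as $m\to\infty$, which proves the claim.

\step{3} The $N'$ remaining points form at most $\theta mN'$ close pairs. For each $W$, color them by $c_W$, and sort the coordinates within each color at each time. The result is an array. Indeed, let $c<c'$, and suppose that the $i$-th point of color $c$ is below the $j$-th point of color $c'$ at some time. The lowest $i$ points of color $c$ then stay below the points of color $c'$ that had rank at least $j$, so the relation persists. The bound \eqref{speed} survives the sorting, as $x\pm g_kh(x)$ is nondecreasing for $g_k\le\eps$.

The $N'$ points can be recovered from the arrays over the sets $W^-$, their coordinates at the first time of each window, and the permutations that the color classes undergo between consecutive times of a window. Those first coordinates have measure at most $B^{N'\sqrt m}\le e^{\eps mN'/4}$. The permutations have at most $\theta mN'$ inversions in all, since each comes from a different close pair. So they can be chosen in at most $\binom{mN'+\lfloor\theta mN'\rfloor}{mN'}\le e^{\eps mN'/4}$ ways. The total measure is therefore at most
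\[
e^{-m(N-N')}e^{\eps mN'/2}\prod_WY_{W^-}(N')\le e^{-\eps mN/2}Y^*.
\]
This proves the lemma. \epf

By \eqref{poisson}, $Y^*\le\exp(4eKRm)$. So $\sigma(V)$ is bounded, uniformly in large $m$, on positive matrices with unit rows. By \eqref{cov}, $\sigma\le C'\rho$ on all positive matrices, for an absolute constant $C'$. Corollary \ref{cor}(c) now shows that $\kappa<\infty$.

\head{Proof of Theorem \ref{T2}, lower bound.}

We show that $\kappa$ is at least the normalized entropy of any sufficiently regular pattern.

Let $q\ge2$ and $\nu=q-1$. A \emph{packet} $P$ consists of a color and, for each time $k$, an interval, whose length is denoted $w_k(P)$. The two trajectories of the endpoints are its \emph{markers}. A \emph{run} is a sequence of packets of one color, in which the right marker of each is the left marker of the next. For a family $\cP$ of packets and an interval $S$ of times, let $\cV(\cP,S)$ be the volume of the arrays over $S$ obtained by placing in each packet $\nu$ particles of its color. (The markers are not counted as particles.) This volume is submultiplicative under partitions of $\cP$ and of $S$. For one packet at one time it equals
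\begin{equation}\label{one}
w^\nu/\nu!\le t^{-\nu}e^{tw}\qquad(t>0).
\end{equation}

\begin{Lem}\label{glue}
Given $\zeta>0$ and $H\ge2$, there is $\xi>0$ such that for each $q$ there are $L,\eta,F_0$ with the following property. Let $F\ge F_0$ be an integer and $S=\{1,\dots,L\}$. Let $\cP$ consist of runs with distinct colors $c\in\{0,\dots,F-1\}$, the run of color $c$ having $n_c$ packets. Suppose that:
\begin{enumerate}
\item[(a)] there are $\beta_k\in[0,1]$, with $\beta_1=\beta_L=1$, and $0=t_1\le\dots\le t_L=T\le H^3L$, such that each marker of color $c$ has $X_1\in[0,F]$ and $|X_k-\beta_k(X_1+t_kc)|\le\eta F$ for all $k$;
\item[(b)] each run has $F/(qn_c)\in[1/H,H]$, and $\sum_P|w_k(P)-F/n_c|\le\xi F$ for $k=1$ and $k=L$.
\end{enumerate}
Then, with $N=\nu\sum n_c$, for all $u\in[1/H,H]$,
\begin{equation}\label{block}
\frac1L\log\cV(\cP,S)+N\log u\le\Big(\frac\kappa\pi\cdot\frac{u^2T}L+\zeta\Big)F^2.
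\end{equation}
\end{Lem}

\bpf We join $M$ stages, each made of rescaled copies of $\cP$, and apply Corollary \ref{cor}(b). The scale factors will make the slopes of the resulting plane turn through almost a half-circle at an almost constant rate.

\step{1} Let $\eps$ be small in terms of $\zeta$ and $H$. Put $\tau_i=-\cot\frac{\pi(i+1)}{M+2}$ for $0\le i\le M$. For $1\le i\le M$ let $\delta_i=\tau_i-\tau_{i-1}$, and let $\mu_i$, $\mu_i'$ be the maximum and minimum of $1+\tau^2$ on $[\tau_{i-1},\tau_i]$. Then $\delta_i\ge\pi\mu_i'/(M+2)$, while $\prod\mu_i/\mu_i'\le(M+2)^4$ by telescoping. So we can fix $M\ge2$ with
\begin{equation}\label{cot}
\GM_i\mu_i\le(1+\eps)\bar\delta M/\pi,\qquad\bar\delta:=\GM_i\delta_i.
\end{equation}
Put $\lambda_i=u\sqrt{\delta_i/\bar\delta}$, so that $\GM_i\lambda_i=u$. Let $\lambda=\lambda(H,M)$ bound all $\lambda_i$ and $1/\lambda_i$.

The other constants are chosen in this order: a small $\xi$ and a large integer $D$, both independent of $q$; a large $m$ with $\Gamma_m\le\kappa+\eps$, and $L=\lceil m/M\rceil$; a small $\eta$; a large $F_0$.

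\step{2} Put $n^*=\sum n_c\le HF^2/q$, and
\[
A=qDn^*/F+2\lambda F,\qquad A_i=\lceil A/\lambda_i\rceil,\qquad \ell=qD^2.
\]
In stage $i$, allot to the colors $c=0,\dots,F-1$ consecutive groups of integer \emph{labels}, starting from $0$. Color $c$ receives $k_c=\lfloor qDn_c/(\lambda_iF)\rfloor+1$ labels, where $n_c=0$ for an absent color. This leaves at least $F$ of the labels $0,\dots,A_i-1$ unused. Assign the labels of each color cyclically to the packets of its run.

For each $(a,b)\in\mathbb Z^2$ make a \emph{copy} of $\cP$, by adding $bF$ to the colors and $bA_i$ to the labels, and applying
\[
X_k\longmapsto\lambda_i\big(X_k+\beta_k((1+\xi)Fa+t_kFb)\big).
\]
The copies will be filled with particles independently. Within a stage, color is a nondecreasing function of label. A packet of label $y$ moves by $\lambda_iTFy/A_i+O(1)$ in stage $i$. Here $O(1)$ means bounded uniformly over all the copies. Put
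\[
\chi=\frac{u^2(T+\eps L)F}{A\bar\delta},\qquad s_i=\chi\delta_i-\frac{\lambda_iTF}{A_i}\ge\frac{\lambda_i^2\eps LF}A.
\]
As $A/F\le DH+2\lambda$, we have $s_i\ge6\ell+1$ for large $L$.

\step{3} A \emph{bin} is a label together with an interval $[j\ell,(j+1)\ell)$, $j\in\mathbb Z$. At the first and last times of a stage, put each packet in a bin according to its label and left endpoint. Match the packets in bin $(y,j)$ at the end of stage $i$ with those in bin $(y,j+\lfloor s_iy/\ell\rfloor)$ at the start of stage $i+1$. Match as many as possible, preserving their order. Call a packet of color $c$ in $\cP$, and each of its copies, \emph{typical} if $w_1$ and $w_L$ are both within $\sqrt\xi F/n_c$ of $F/n_c$. A \emph{thread} is a matched sequence of $M$ typical packets. Discard all packets that are not in threads.

We claim that on average $O((\sqrt\xi+1/D)F^2/q)$ packets per copy are discarded, with a constant depending only on $H$ and $M$. By (b), at most $2\sqrt\xi n_c$ packets of a run are atypical. At either end of a stage, the copies of a run that carry the same labels are more than $\ell$ apart, and each meets at most $3\lambda_iF/\ell$ of the intervals. One interval contains the left endpoints of at most $1+(1+2\sqrt\xi)\ell n_c/(\lambda_iF)$ typical packets of the run, and $\ell n_c/(\lambda_iF)\le Dk_c$. The packets in the interval are shared among the $k_c$ labels as equally as possible. So the total excess over $D$ in the bins of this run is at most $8\sqrt\xi n_c+3\lambda F/\ell$. On the other hand, $D$ times the number of bins per copy is
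\[
\frac{(1+\xi)\lambda_iFA_i}{qD}\le(1+\xi)\Big(n^*+\frac{3\lambda F^2}{qD}\Big),
\]
and each copy supplies $n^*$ packets. So the total deficit below $D$ also has the claimed order. This bounds the number of unmatched packets. Each unmatched or atypical packet causes at most $M$ packets to be discarded, and the claim follows.

Join the particles along each thread in their order, and omit the last $ML-m<M$ times. We get points of $\R^m$. At the ends of a stage, typical packets have length at most $2\lambda qH\le\ell$. So between stages $i$ and $i+1$ a particle of label $y$ moves by $s_iy$, with an error less than $3\ell$. In particular the label can be read off from the trajectory, and different fillings give different sets of points.

\step{4} These sets are $c$-admissible, with $c\to0$ as $\eta\to0$. To see this, take two particles with labels $y\le y'$, and let $d$ be the second trajectory minus the first. Between stages, $d$ increases by at least $y'-y$ if $y<y'$, and keeps its sign if $y=y'$. During a stage in which the particles lie in the same copy, $d$ stays positive once it is positive. So $d\in\cC$ if they lie in the same copy in every stage.

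Consider a stage $i$ in which they lie in different copies, and have colors $c_1\le c_2$. By (a), and since typical packets are short, in this stage
\[
|d_k-\beta_k\hat d_k|\le\iota:=4\lambda\eta F,\qquad \hat d_k:=d_1+\lambda_it_k(c_2-c_1),
\]
and $\hat d_k$ is nondecreasing. If $d_1>0$, or if $d_k>\iota$ at some time, then from that time on $\hat d>0$, and so $d\ge-\iota$ until the stage ends. We check that $d>0$ at the start of the next stage. Put $\xi_1=\xi/(2H^3L)$. There are two cases.
\begin{enumerate}
\item[1)] $y'-y\ge\xi_1F$. Then $d$ increases by at least $\xi_1F>\iota$ between stages. Also $\|d\|\ge\xi_1F/2$.
\item[2)] $y'-y<\xi_1F$. Because of the unused labels, the two copies have the same $b$ and different $a$, and $c_2-c_1<\xi_1F$. So $|d_1|\ge\lambda_i\xi F$ and $|\hat d_L|\ge\lambda_i\xi F/2>\iota$. Thus $\hat d_L>0$ implies $d_L>0$. Also $\|d\|\ge\xi F/\lambda$.
\end{enumerate}
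By induction over the stages, no coordinate of $d$ above $\iota$ precedes one below $-\iota$. So $d$ is within $\iota$ of $\cC$, and $\iota/\|d\|=O(\eta)$, as required.

\step{5} For a thread of label $y$, let $x$ be its initial left endpoint minus $\chi\tau_0y$, and put $z=(x,\chi y)$. By the choice of $s_i$, its particles are at $Vz+O(1)$, where the rows of $V$ in stage $i$ are
\[
\beta_k\Big(1,\ \tau_{i-1}+\frac{\lambda_it_kF}{\chi A_i}\Big).
\]
The second entry in the parentheses lies in $[\tau_{i-1},\tau_i]$. So $V$ is positive, and these rows have squared length at most $\mu_i$. Keep only the threads with $z\in RQ$. Apart from $O(R)$ copies near the boundary, each stage then uses $(1+O(\xi))R^2/(\chi FA)$ copies.

Let $\Xi$ be the left side of \eqref{block}. We may assume $\Xi\ge0$. A full copy in stage $i$ has volume $\lambda_i^{NL}\cV(\cP,S)$. By \eqref{one}, the logarithm of this has absolute value at most $LF^2$ times a constant depending on $H$ and $M$. Before scaling, the packets of a copy have total length at most $2F^2$ at each time. So, by \eqref{one} with $t=\eps/\lambda$, discarding packets lowers the logarithm by at most $2\eps LF^2$, plus $qL\log(\lambda/\eps)$ for each packet discarded. Omitting the last times lowers it by at most $2\lambda MF^2$. By Step 3 and the choice of constants, the volume of our family is at least
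\[
\exp\Big(\frac{R^2ML}{\chi FA}\big(\Xi-O(\eps F^2)\big)-O(R)\Big).
\]
By Corollary \ref{cor}(b) and \eqref{cot}, it is at most $\exp((1+O(\eps))\kappa\bar\delta MR^2/\pi)$. Since $\chi FA\bar\delta=u^2(T+\eps L)F^2$, we conclude that
\[
\Xi\le(1+O(\eps))\frac\kappa\pi u^2\Big(\frac TL+\eps\Big)F^2+O(\eps F^2).
\]
This implies \eqref{block}. \epf

\head{Proof of Theorem \ref{T2}, upper bound.}

We cut an arbitrary array into patterns of the kind just treated. Condition (a) will come from the following lemma.

\begin{Lem}\label{flat}
Given $L$, $C_1$ and $\eta>0$, there is $p_0$ with the following property. Let $\varphi_1,\dots,\varphi_L$ be functions of $(c,x)\in[0,1]^2$, nondecreasing in each variable, with oscillation at most $C_1$, and with $\varphi_1=x$. Suppose that for $c\le c'$ and $j<k$,
\begin{equation}\label{mono}
\varphi_j(c,x)<\varphi_j(c',x')\quad\Longrightarrow\quad\varphi_k(c,x)\le\varphi_k(c',x').
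\end{equation}
Then for some $p\le p_0$, all but $\eta p^2$ squares of the $p\times p$ subdivision are \emph{flat}. This means that on the square each $\varphi_k$ is within $\eta/p$ of a function $a_kx+b_kc+\mathrm{const}$, where $a_k,b_k\ge0$, $(a_1,b_1)=(1,0)$, and $a_jb_k\ge a_kb_j$ for $j<k$.
\end{Lem}

\bpf Suppose that we have counterexamples with $p_0\to\infty$. Subtract constants, and pass to a subsequence that converges to monotone functions at all their continuity points. The limits satisfy \eqref{mono} at those points. A function that is nondecreasing in each variable is differentiable almost everywhere (Chabrillac and Crouzeix \cite{CC}). At a point where all the limits are differentiable, \eqref{mono} shows that their gradients satisfy $a_jt+b_j>0\Rightarrow a_kt+b_k\ge0$ for all real $t$. This gives $a_jb_k\ge a_kb_j$.

Hence, for some $p$, outside a set of area less than $\eta$, the limits are within $\eta/(4p)$ of their tangent planes up to distance $2/p$. Take a square of the subdivision containing such a point. Each point of the square lies between two nearby members of a fine finite net of continuity points. By monotonicity, the square is flat for all late terms of the subsequence. This is a contradiction. \epf

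\begin{Lem}\label{window}
Fix $\eps$ and $C$. For all large $m$, all intervals $W$ with $|W|\ge\sqrt m-1$, and all $g_k>0$,
\[
\limsup_{R\to\infty}R^{-2}\log\max_NY_W(N)\le\kappa(1+8\eps)\sum_{k\in W}g_k+\eps|W|/m.
\]
\end{Lem}

\bpf Let $\zeta$ be small in terms of $\eps$ and $C$. It suffices to bound $\log Y_W(N)$ by $\kappa(1+8\eps)R^2\sum g_k+O(\zeta|W|KR)$. All implied constants in this proof are absolute. By \eqref{poisson} we may assume $N\le4eKR$.

\step{1} We choose the constants. Take $H\ge\zeta^{-2}$ so large that, for $x,y>0$,
\begin{equation}\label{H}
\log^+(6\sqrt{xy})\le\zeta(x+y)\qquad\text{unless }x,y\in[2/H,H/2].
\end{equation}
Put $\vartheta=\zeta^2/H$. Let $\xi<\frac12$ be given by Lemma \ref{glue}, and put $\xi'=\xi^2/200$.

For a given $q$, let $L$ be given by Lemma \ref{glue}. Then choose $\eta$ small, and $F_0$ large, in terms of all preceding constants, including those supplied by that lemma. Apply Lemma \ref{flat} with $C_1=L^2/\zeta^2$, put $F^*=p_0!\,\lceil F_0\rceil$, and let $q^+>q$ be a multiple of $q$ exceeding $F^*/\zeta^2$. Starting from a $q_1$ that is large in terms of $\zeta$, define $q_{i+1}=q_i^+$ for $i\le I:=\lceil4/(\vartheta\zeta^2\xi')\rceil$. We take $m$ large in terms of these finitely many sets of constants.

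\step{2} We choose a scale at which the particles are evenly spaced. Given an array and $q$, use the particles numbered $1,q+1,2q+1,\dots$ of each color as markers. They cut out the \emph{$q$-packets}. Put $\tilde w_k(P)=\vartheta+w_k(P)/q$. For a family $\cP$ of $q$-packets, let $\bar w_k(\cP)$ be the mean of $\tilde w_k$ over $\cP$, and let
\[
\Delta_k(\cP)=q\sum_{P\in\cP}\log\frac{\bar w_k(\cP)}{\tilde w_k(P)}.
\]
By Jensen's inequality, $\Delta_k$ is nonnegative, and superadditive over disjoint families. Let $\Delta_k^*$ be the sum of its values on the $q^+$-packets, each regarded as a family of $q$-packets.

The sum $\mathcal E(q)=q\sum_{k,P}\log(\tilde w_k(P)/\vartheta)$ lies between $0$ and $4|W|KR/\vartheta$. At most $Kq^+$ particles lie beyond the last $q^+$-marker of their color, so $\sum_k\Delta_k^*=\mathcal E(q^+)-\mathcal E(q)+o(R^2)$. Hence each array has some $q\in\{q_1,\dots,q_I\}$ with
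\begin{equation}\label{energy}
\sum_{k\in W}\Delta_k^*\le2\zeta^2\xi'|W|KR.
\end{equation}
This condition depends on the markers only. The choices of $q$, of the sizes of the color classes, and of the particles beyond the last markers contribute a factor $e^{o(R^2)}$. There are at most $N/q+K$ markers, so by \eqref{poisson} they contribute at most $e^{\zeta|W|KR}$. It therefore suffices to fix markers satisfying \eqref{energy}, and to bound $\cV(\cP^*,W)$, where $\cP^*$ is the family of all the packets.

\step{3} We localize in time. Put
\[
\mathbf p(\cP,S)=\cV(\cP,S)\Big/\prod_{P\in\cP,\,k\in S}(6\tilde w_k(P))^\nu.
\]
This is submultiplicative, and it is at most $1$ because $w^\nu/\nu!\le(2ew/q)^\nu$. For an interval $S\subset W$ of $L$ times, which we renumber $1,\dots,L$, define
\[
\Theta_S(\cP)=\frac1L\log\mathbf p(\cP,S)+\nu\sum_{P\in\cP}\log\Big(6\sqrt{\tilde w_1(P)\tilde w_L(P)}\Big).
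\]
The intervals $S$ fall into $L$ classes of disjoint intervals. So $\log\mathbf p(\cP^*,W)\le L^{-1}\sum_S\log\mathbf p(\cP^*,S)$. All but $2L$ times are both the first time of one $S$ and the last time of another, and $q\sum_P\tilde w_k(P)\le5KR$ at every time. Therefore
\[
\log\cV(\cP^*,W)\le\sum_S\Theta_S(\cP^*)+O(LKR).
\]
We will prove, with $g=\sum_{k\in S}g_k$, that
\begin{equation}\label{goal}
\Theta_S(\cP^*)\le\kappa(1+8\eps)\frac{gR^2}L+\frac1L\sum_{k\in S}\Delta_k^*+O\Big(\zeta KR+\sqrt{KR(\Delta_1^*+\Delta_L^*)/\xi'}\Big).
\end{equation}
Summing over $S$, and using \eqref{energy} and the Cauchy--Schwarz inequality, we then get the lemma.

The function $\Theta=\Theta_S$ is subadditive, and Jensen's inequality gives
\begin{equation}\label{crude}
\Theta(\cP)\le q|\cP|\log^+\Big(6\sqrt{\bar w_1(\cP)\bar w_L(\cP)}\Big)=O\Big(\sqrt{KR\cdot q|\cP|\min(1,\bar w_1(\cP))}\Big).
\end{equation}
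So, in proving \eqref{goal}, we may discard any family $\cP$ for which either $q|\cP|$ or the total length at time $1$ is $O(\zeta^2KR)$. Also $\Theta(\cP^*)\le30KR$, so we may assume $gR\le30LK/\kappa$. In particular $g\le\eps^2/2$, as $m$ is large.

\step{4} We arrange condition (a). For real $c,x$, let $G_k(c,x)$ be the maximum of $x-g_kh(x)$ and of the numbers $X_{k+1}$, taken over the markers of color at most $c$ that have $X_k\le x$. Put
\[
\varphi_1(c,x)=x,\qquad\varphi_{k+1}(c,x)=G_k(c,\varphi_k(c,x)).
\]
Each $G_k$ is nondecreasing in both variables. So the $\varphi_k$ are too, and they satisfy \eqref{mono}. Since the markers form an array, a marker of color $c$ has $X_k=\varphi_k(c,X_1)$. By \eqref{speed}, $|G_k(c,x)-x|\le g_kh(x)$, and hence
\begin{equation}\label{move}
|\varphi_k(c,x)-x|\le g\,(h(x)+\eps R)=O(LK).
\end{equation}

Tile $[0,K]\times[-2R,2R]$, apart from a set of area $o(R^2)$, by squares of side $F^*$, starting from $c=0$. The oscillations of $\varphi_k$ on these squares telescope along diagonals, so by \eqref{move} their average is $O(LF^*)$. Thus Lemma \ref{flat} applies, after rescaling, to all but a proportion $O(\zeta^2)$ of the squares. We obtain disjoint flat squares, with integer sides $F\in[F_0,F^*]$, that cover all but an area $O(\zeta^2KR)$. On each of them the error of the affine approximation is at most $\eta F$. Integrating $\varphi_L(K,x)-\varphi_L(0,x)$ over $x$, and using \eqref{move}, we get
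\begin{equation}\label{area}
\sum_{\text{flat squares}}b_LF^2\le(\pi+24\eps)gR^2+8\eta KR.
\end{equation}
The right side is $O(LKR)$. So the flat squares with $b_L>L/\zeta^2$ have total area $O(\zeta^2KR)$, and we drop them.

Draw each packet as its interval at time $1$, on the line given by its color. Each square is assigned $F$ of these lines. Discard the packets that meet a side $x=\mathrm{const}$ of a square; there are $O(KR/F_0)$ of them. Discard also the packets outside the remaining squares, which have total length $O(\zeta^2KR)$. The packets of one color in one square now form a run.

\step{5} We arrange condition (b). The \emph{extension} of a run is obtained by adding the adjacent packet at each end. Discard the following runs.
\begin{enumerate}
\item[1)] Those whose extension does not exist, or does not lie in one $q^+$-packet. At most $N/q^++K$ runs contain a $q^+$-marker, and these have total length $O(\zeta^2KR)$. The others lie beyond the last $q^+$-markers, and hold $o(R^2)$ particles.
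\item[2)] Those with $\bar w_1$ or $\bar w_L$ outside $[2/H,H/2]$. By \eqref{H} and \eqref{crude} they contribute $O(\zeta KR)$.
\item[3)] Those whose extension has $\Delta_1+\Delta_L>\xi'qn$, where $n$ is the number of packets in the run. The extensions can be divided into three classes of disjoint families. So the sum of $qn$ over these runs is at most $3(\Delta_1^*+\Delta_L^*)/\xi'$, and \eqref{crude} gives the last term of \eqref{goal}.
\end{enumerate}

Consider a remaining run, with $n$ packets and total length $l_k$ at time $k$. For $k=1,L$ we have $l_k/(qn)\in[1/H,H/2]$ and $qn\bar w_k\le2l_k$. The ratio $\Delta_k(\cP)/(q|\cP|)$ is the relative entropy of the uniform distribution on $\cP$ with respect to the distribution proportional to $\tilde w_k$. By Pinsker's inequality these two distributions are within $\xi/10$ in $\ell^1$, for the run and for its extension. In particular
\[
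\sum_P|w_k(P)-l_k/n|\le\xi l_k/5\qquad(k=1,L).
\]
The extension has length at least $F$ at time $1$, and its two end packets carry a proportion at most $2/(n+2)+\xi/10\le3/4$ of $\sum\tilde w_1$. So $qnH/2\ge F/4$. Thus $n$ is large, and the proportion is in fact at most $\xi/5$. It follows that $l_1\ge(1-\frac35\xi)F$. By flatness,
\begin{equation}\label{len}
|l_k-a_kl_1|\le2\eta F\le4\eta l_1\qquad(k\in S).
\end{equation}
In particular $a_L\in[H^{-2},H^2]$.

\step{6} Let $\cP$ consist of the remaining runs in one square. Suppose that it is nonempty, and put $N'=\nu|\cP|$. Divide the coordinates at time $k$ by
\[
\tilde a_k=\max\big(a_k,\vartheta/(2H)\big),
\]
and translate the coordinates and the colors. Note that $\tilde a_1=1$ and $\tilde a_L=a_L$. Condition (a) of Lemma \ref{glue} holds with $\beta_k=a_k/\tilde a_k$ and $t_k=b_k/a_k$, with error at most $2H\eta F/\vartheta$. (If $a_k=0$ then $b_k=0$, because $a_kb_L\ge a_Lb_k$, and we put $t_k=t_{k-1}$.) Also $T=b_L/a_L\le H^3L$. Condition (b) holds by Step 5. Taking $u=\sqrt{a_L}$, we obtain
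\begin{equation}\label{use}
\frac1L\log\cV(\cP,S)-\frac{N'}L\sum_{k\in S}\log\tilde a_k+N'\log\sqrt{a_L}\le\Big(\frac{\kappa b_L}{\pi L}+\zeta\Big)F^2.
\end{equation}
For each run, \eqref{len} and the bounds on $l_1/(qn)$ and $l_L/(qn)$ give
\[
\bar w_k\ge\Big(a_k-4\eta+\frac\vartheta H\Big)\frac{l_1}{qn}\ge\tilde a_k\frac{l_1}{qn},\qquad
\sqrt{\bar w_1\bar w_L}\le(1+O(\zeta))\sqrt{a_L}\,\frac{l_1}{qn}.
\]
Moreover $\nu\sum_P\log\tilde w_k(P)$, taken over the run, lies between $\nu n\log\bar w_k-\Delta_k$ and $\nu n\log\bar w_k$. So $\Theta(\cP)$ exceeds the left side of \eqref{use} by at most
\[
O(\zeta N')+\frac1L\sum_{k\in S}\sum_{\text{runs}}\Delta_k.
\]
Summing over the squares, and using \eqref{area} and the superadditivity of $\Delta_k$, we get \eqref{goal}. \epf

Now we compare $\sigma$ with the Jacobian
\[
J(V)=\det(\Pi V)=\frac4{m^2}\sum_{j<k}p_{jk}\sin\frac{\pi(k-j)}m.
\]
The geometric inequality used for this is a relative of Tabachnikov's centro-affine inequalities for polygons \cite{T}.

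\begin{Lem}\label{calib}
For each $\eps_0>0$ and all large $m$, every positive $V$ satisfies $\sigma(V)\le\kappa J(V)+\eps_0\rho(V)$.
\end{Lem}

\bpf Suppose that we have counterexamples with $m\to\infty$. They have no zero rows. By \eqref{cov} we may assume $\GM_k|v_k|=1$ and $\rho(V)\ge\frac12$. Then $\sigma(V)$ does not change when the rows are scaled to unit length, so it is bounded. Pass to a subsequence on which $\sigma(V)\to\kappa\bar\sigma>0$, and $\alpha_{\lfloor mt\rfloor}-\alpha_0\to\alpha(t)$ at the continuity points of a nondecreasing function $\alpha$ with $\alpha(t+1)=\alpha(t)+\pi$. We will show that $\liminf J(V)\ge\bar\sigma$, which is a contradiction.

\step{1} Take $M\ge2$ and $t$ such that all $t+j/M$ are nonintegral continuity points of $\alpha$. Put $\beta_j=\alpha(t+j/M)$ and $\theta_j=\beta_{j+1}-\beta_j$. Let $w$ be the $1$-periodic function equal to $w_j>0$ on $[t+j/M,t+(j+1)/M)$, where $w_1\cdots w_M=1$. For a window $W$ put $u_W=e^{2\eps}\sqrt{w(\min W/m)}$. For large $m$,
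\[
e^{\eps mN}\prod_WY_{W^-}(N)\le\prod_Wu_W^{N|W^-|}Y_{W^-}(N).
\]
The factor for $W$ is $Y_{W^-}(N)$ with $R,C$ replaced by $u_WR,C/u_W$. So Lemmas \ref{color} and \ref{window} give
\[
\pi\sigma(V)\le\eps+\sum_Wu_W^2\Big(\kappa(1+8\eps)\sum_{k\in W}g_k+\eps|W|/m\Big).
\]
Letting $m\to\infty$ and then $\eps\to0$, we get $\pi\bar\sigma\le\sum_{j=1}^Mw_j\theta_j$. The infimum over $w$ yields
\begin{equation}\label{angles}
\pi\bar\sigma\le M\GM_j\theta_j.
\end{equation}
So all $\theta_j$ are positive, and $\alpha$ is strictly increasing. Hence the $\theta_j$ are bounded away from $\pi$, uniformly in $M$ and $t$. As they sum to $\pi$, the product $\prod_j(\theta_j/\sin\theta_j)$ is bounded.

\step{2} Put $s_{i,j}=\sin(\beta_j-\beta_i)$ and $G_k=\GM_is_{i,i+k}$. Ptolemy's identity reads
\[
s_{i,j}\,s_{i+1,j+1}=s_{i,j+1}\,s_{i+1,j}+s_{i,i+1}\,s_{j,j+1}.
\]
Since the geometric mean is superadditive, $G_k^2\ge G_{k+1}G_{k-1}+G_1^2$ for $2\le k\le M-2$. The numbers $c_k=\sin(\pi k/M)/\sin(\pi/M)$ satisfy $c_k^2=c_{k+1}c_{k-1}+1$. Let $x$ be the minimum of $G_k/(G_1c_k)$ over $1\le k<M$. This ratio equals $1$ at both ends, and an interior minimum gives $x^2c_k^2\ge x^2c_{k+1}c_{k-1}+1$. So $x\ge1$. With \eqref{angles}, this shows that
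\[
G_k\ge(1-o(1))\,\bar\sigma\sin(\pi k/M)\qquad(M\to\infty),
\]
uniformly in $t$. Integrating the logarithm over $t$, we obtain
\begin{equation}\label{ptol}
\int_0^1\log\sin\big(\alpha(t+d)-\alpha(t)\big)\,dt\ge\log(\bar\sigma\sin\pi d)
\end{equation}
for rational $d\in(0,1)$. By bounded convergence it holds for all $d\in(0,1)$.

\step{3} Group the terms of $J(V)$ by the cyclic difference of their indices, and apply the inequality of the means. As $\GM_k|v_k|=1$,
\[
J(V)\ge\frac2m\sum_{l=1}^{m-1}\sin\frac{\pi l}m\,\GM_k\sin(\alpha_{k+l}-\alpha_k).
\]
For $l=\lfloor md\rfloor$, the sines in the geometric mean are bounded away from $0$, since $\alpha$ is strictly increasing. So the logarithm of that mean tends to the integral in \eqref{ptol}. By Fatou's lemma,
\[
\liminf J(V)\ge2\bar\sigma\int_0^1\sin^2\pi t\,dt=\bar\sigma.
\]
This proves the lemma. \epf

We can now integrate. For $x\in(0,1)^m$ put
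\[
y_k=\Phi^{-1}(x_k),\qquad z(x)=\Pi y,\qquad \operatorname{dev}(x)=\frac1m\sum_k\big(y_k-z(x)\cdot\be_k\big)^2.
\]
The vector $(z(x)\cdot\be_k)_k$ is an orthogonal projection of $y$, so $|y|^2/m=\frac12|z(x)|^2+\operatorname{dev}(x)$.

Let $E\subset[0,1]^m$ be compact and admissible. Its part on the boundary of the cube contributes nothing to $I_\psi(E)$, because $f'$ has a zero row almost everywhere there. In the coordinates $y$ the rest is again admissible, so it can be parametrized by $z=\Pi y$. Its derivative $V$ then has $J(V)=1$ almost everywhere. By \eqref{cov}, returning to the coordinates $x$ multiplies both $\sigma$ and $\rho$ by $(2\pi)^{-1}e^{-|y|^2/m}$. So Lemma \ref{calib} and Corollary \ref{cor}(c) give
\begin{equation}\label{final}
I_\psi(E)\le\kappa\;\mathbb E\Big[\sup_{x:\,z(x)=\mathbf Z}e^{\psi(x)-\operatorname{dev}(x)}\Big]+o(1)\,e^{\sup\psi},
\end{equation}
where $o(1)\to0$ as $m\to\infty$, uniformly in $E$ and $\psi$. With $\psi=0$ we get $\limsup\Gamma_m\le\kappa$. This completes the proof of Theorem \ref{T2}. \epf

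\head{Proof of Theorem \ref{T3}.}

Let $x^1,\dots,x^n$ be independent uniform points of $[0,1]^m$, conditioned to form an admissible set and numbered by rank at time $0$. We take $z_a=z(x^a)$.

\step{1} Put $R^2=mn/(2\Gamma_m)$. By Theorem \ref{T1}, $R^{mn}P_n/n!=\exp((\Gamma_m+o(1))R^2)$. So Markov's inequality and \eqref{upper} give, as $n\to\infty$,
\begin{equation}\label{chernoff}
P\Big(\frac1n\sum_a\psi(x^a)\ge t\Big)\le\exp\Big(\big(\sup_EI_\psi(E)-(1+t)\Gamma_m+o(1)\big)R^2\Big).
\end{equation}
We use functions $\psi$ that are bounded and continuous on the open cube, extended outside it by their supremum. Fix $0<\delta<1$.

First take $\psi=\min(1,\operatorname{dev})$ and $t=\delta$. Then \eqref{final} bounds $I_\psi$ by $\kappa+o(1)$. Next, for a continuous $\phi:\R^2\to[-1,1]$ with $\mathbb E\phi(\mathbf Z)=0$, take $\psi(x)=\frac\delta2\phi(z(x))$ and $t=\delta^2/2$. Then \eqref{final} bounds $I_\psi$ by $\kappa(1+\delta^2/4)+o(1)$. Since $\Gamma_m\to\kappa$, in both cases \eqref{chernoff} is exponentially small in $n$ once $m$ is large. So, for any finite list of such $\phi$ and each large $m$, with probability $1-e^{-\Omega(n)}$,
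\begin{equation}\label{good}
\frac1n\sum_a\min(1,\operatorname{dev}(x^a))<\delta,\qquad\Big|\frac1n\sum_a\phi(z_a)\Big|<\delta\quad\text{for each listed }\phi.
\end{equation}

\step{2} It remains to see that \eqref{good} implies (i) and (ii) if $\delta$ is small, the list is rich enough, and $m$ is large. Consider any sequence of admissible sets, with $m,n\to\infty$, for which the first average in \eqref{good} tends to $0$ and the empirical law of the $z_a$ tends to the law of $\mathbf Z$. As the limit law has a density, the convergence is uniform over half-planes. This gives (i).

Fix a small $\theta>0$. All but $o(n)$ particles have $\operatorname{dev}(x^a)=o(1)$. Call such a particle \emph{good} if also $|z_a|\le1/\theta$. Eventually, at most $\theta n$ particles are not good. We claim that eventually, for all good $a,b$ and all $k$,
\[
(z_a-z_b)\cdot\be_k\ge\theta\quad\Longrightarrow\quad x^a_k>x^b_k.
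\]
Put $d_j=\Phi^{-1}(x^a_j)-\Phi^{-1}(x^b_j)$, and extend this sequence by $d_{j+m}=-d_j$. By admissibility, its negative terms form blocks of $m$ consecutive indices. Suppose that $d_k<0$. Then $d_j<0$ for at least $m/2$ consecutive indices starting or ending at $k$. Since $|z_a-z_b|\le2/\theta$, at least $\theta^2m/(4\pi)$ of them have $(z_a-z_b)\cdot\be_j\ge\theta/2$. This contradicts $\operatorname{dev}(x^a)+\operatorname{dev}(x^b)=o(1)$, and proves the claim.

By the claim and (i), the rank of a good particle $a$ at time $k$ is $n\Phi(z_a\cdot\be_k)+O(\theta n)$, uniformly in $a$ and $k$. This rank is $\omega_k^{-1}(a)$, and (ii) follows. \epf

\head{Open problems}

Theorem \ref{T3} identifies the shape only in the limit $r\to\infty$, and our proof gives no rate. We conjecture that the Gaussian law is exact for each fixed $r$, as it is for $r=2$. This would follow from the inequality $\sigma(V)\le\sigma(V_0)J(V)$ for positive $V$, where $V_0$ has rows $\be_k$. We also conjecture that the law persists for all $r=o(n)$, and that it passes into the Archimedean law when $r$ is of order $n$. Finally, we do not know a closed form for $\kappa$ or for any $\gamma_r$.

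\end{document}
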